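\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{A short proof of a theorem of Jiang on the Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a smooth complex projective variety, with Albanese map $a_X:X\to\Alb(X)$ and plurigenera $P_m(X)=h^0(X,\omega_X^m)$. By a theorem of Kawamata \cite{Ka}, the condition $\kappa(X)=0$ forces $a_X$ to be an \emph{algebraic fiber space}, that is, a surjection with connected fibers.

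One or two small plurigenera already suffice. For surjectivity, the criteria of Koll\'ar \cite{K3}, Ein and Lazarsfeld \cite{EL}, and Hacon and Pardini \cite{HP} were given their sharp form by Jiang \cite{J}.

\medskip\noindent{\bf Theorem A (Jiang).} {\em If $0<P_m(X)\le 2m-2$ for some $m\ge2$, then $a_X$ is surjective.}\medskip

The main theorem of \cite{J} also controls the fibers. The aim of this note is to give a simpler proof of it (Theorems \ref{two} and \ref{main}).

\medskip\noindent{\bf Theorem B (Jiang).} {\em Assume either that $P_1(X)=P_2(X)=1$, or that $0<P_m(X)\le m-2$ for some $m\ge3$. Then $a_X$ is an algebraic fiber space.}\medskip

The hard part is the bound $m-2$. When $a_X$ is not a fiber space, an \'etale cover of $X$ maps onto a variety of general type. The method of Koll\'ar and of Hacon and Pardini then produces many pluricanonical forms on the cover, and the problem is to obtain them on $X$. In \cite{J}, the cover comes from an equivariant refinement of Kawamata's structure theorem. Multiplier ideals are then built on $X$ and estimated by comparing fixed divisors upstairs and downstairs. This is done twice, according to the Kodaira dimension of a quotient of the base.

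We keep the method but stay on the cover. There the multiplier ideal is invariant under the Galois group, so the vanishing theorem holds for the invariant part of the direct image. That part is nonzero because, over an open set, it contains the form whose existence is the hypothesis $P_m(X)>0$. This is Lemma \ref{key}. It replaces statements 3.4--3.6, 3.8 and 3.9 of \cite{J} and removes the division into cases. A cyclic cover is enough for us. We need neither asymptotic multiplier ideals, nor Kawamata's theorems, nor the characterization of abelian varieties by Chen and Hacon \cite{CH}.

The proof of Theorem B consists of Lemma \ref{key} and Section \ref{s4}, and does not use Theorem A. Section \ref{s3}, which may be skipped, deduces Theorem A from the same lemma.

Several ideas are borrowed. Our cyclic cover is the one used by Jiang, Lahoz and Tirabassi in \cite[\S3]{JLT}. They also split an invariant multiplier ideal into eigensheaves on the base \cite[Lemma 2.2]{JLT}, but appeal to \cite{J} for the descent on the total space. For $P_1=P_2=1$ we follow the plan of \cite{EL} and \cite{J}, with duality in place of the derivative complex, and finish with Pareschi's argument for the theorem of Chen and Hacon \cite[\S4]{P}. A partial logarithmic extension of that case is given in \cite{BT}.

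\section{Preliminaries}

Varieties are complex and projective, and $\equiv$ is numerical equivalence. ``Generically finite'' means generically finite onto the image. For an abelian variety $B$ we put $\hB=\Pic^0(B)$, and we use the same letter for an element of $\hB$ and its pullbacks.

\medskip\noindent{\bf Cohomological support loci.} For a coherent sheaf $\cF$ on $B$, set
$$V_i(\cF)=\{Q\in\hB\mid H^i(B,\cF\otimes Q)\ne0\}.$$
These closed sets are all empty only if $\cF=0$, since the Fourier--Mukai transform is an equivalence \cite[Theorem 2.2]{Mu}. We say that $\cF$ is $IT_0$ if $V_i(\cF)=\emptyset$ for all $i>0$. In that case $h^0(\cF\otimes Q)=\chi(\cF)$ is independent of $Q$, and is positive unless $\cF=0$.

\medskip\noindent{\bf Multiplier ideals.} We use their elementary properties \cite[\S9.2]{L}. In particular, let $0<c<1$ and let $\mathfrak a$ be a nonzero ideal. Then $\mathfrak a\subset\cJ(\mathfrak a^c)$. If $\mathfrak a$ is the base ideal of a linear series with general member $\Gamma$, then $\cJ(\mathfrak a^c)=\cJ(c\Gamma)$.

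\medskip\noindent{\bf Vanishing theorems.} In the next two statements, $h:Z\to B$ is a morphism from a smooth variety to an abelian variety, $k=\dim Z-\dim h(Z)$, and $P$ is a torsion line bundle on $Z$.

\begin{theo}[Koll\'ar]\label{kol}\leavevmode
\begin{itemize}
\item[a)] Let $L\equiv\Delta+h^*H$ be a divisor, where $\Delta$ is an effective $\QQ$-divisor and $H$ is an ample $\QQ$-divisor. Then $h_*(\cO_Z(K_Z+L)\otimes\cJ(\Delta))$ is $IT_0$.
\item[b)] $Rh_*(\omega_Z\otimes P)\simeq\bigoplus_{j=0}^kR^jh_*(\omega_Z\otimes P)[-j]$, and these sheaves are torsion-free on $h(Z)$.
\item[c)] If $h$ is a fiber space $Z\to W$, with $W$ smooth, followed by a generically finite morphism $\alpha:W\to B$, then $R^kh_*\omega_Z\simeq\alpha_*\omega_W$.
\end{itemize}
\end{theo}

Part a) is \cite[10.15]{K3} applied on a log resolution. For b) and c), see \cite[Theorem 2.1, Proposition 7.6]{K1} and \cite[Theorems 3.1, 3.4]{K2}.

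\begin{theo}[Generic vanishing]\label{gv}
Let $\cF$ be a direct summand of some $R^jh_*(\omega_Z\otimes P)$.
\begin{itemize}
\item[a)] $\codim V_i(\cF)\ge i$ and $V_i(\cF)\subset V_0(\cF)$ for all $i$. Hence $V_0(\cF)\neq\emptyset$ if $\cF\ne0$.
\item[b)] A component of $V_0(\cF)$ of codimension $i$ is contained in $V_i(\cF)$.
\item[c)] The components of $V_0(h_*\omega_Z)$ are translates of abelian subvarieties by torsion points.
\end{itemize}
\end{theo}

For a) and b), see \cite{H} and \cite[\S3, \S5]{PP}. Part c) is due to Green and Lazarsfeld \cite{GL} and Simpson \cite{S}.

\medskip\noindent{\bf Weak positivity.} Let $f:Y\to W$ be a fiber space between smooth varieties, and let $m\ge1$. Write the image of $f^*f_*\omega_Y^m\to\omega_Y^m$ as $\mathfrak b\cdot\omega_Y^m$, with $\mathfrak b$ an ideal.

\begin{theo}[Viehweg]\label{vie}
The sheaf $f_*\omega_{Y/W}^m$ is weakly positive. Consequently, if $M$ is a big $\QQ$-divisor on $W$ and $r$ is sufficiently divisible, the base ideal of $|r(mK_{Y/W}+f^*M)|$ contains $\mathfrak b^r$ over a dense open subset of $W$.
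\end{theo}

The first assertion is \cite[Theorem III]{V}, and the second follows in the usual way. By \cite[Lemma 7.3]{V}, there is a smooth birational model $f':Y'\to W'$ of $f$ such that $Y'\to Y$ contracts every divisor whose image in $W'$ has codimension at least two. By weak positivity, the reflexive hull of $S^r(f'_*\omega^m_{Y'/W'})$, twisted by the pullback of $rM$, is generically generated by global sections. These give sections of $r(mK_{Y/W}+f^*M)$, because their possible poles on $Y'$ are contracted and $K_{W'/W}$ is effective.

\medskip\noindent{\bf Adding divisors.} The following count is standard.

\begin{lemm}\label{add}
Let $L_0,\dots,L_r$ be divisors on a smooth variety $X$, and let $T\subset\Pic^0(X)^{r+1}$ be a subvariety. Assume that every $(Q_0,\dots,Q_r)\in T$ satisfies $\sum Q_i=0$ and $|L_i+Q_i|\ne\emptyset$ for all $i$. Then $\dim|\sum L_i|\ge\dim T$.
\end{lemm}

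\begin{proof}
The tuples $(D_0,\dots,D_r)$, with $D_i\in|L_i+Q_i|$ and $(Q_i)\in T$, form a projective scheme that maps onto $T$. Addition maps it to $|\sum L_i|$. This map has finite fibers, since a divisor has only finitely many effective subdivisors.
\end{proof}

\section{When is there an invariant section?}

\begin{lemm}\label{key}
Let a finite group $G$ act on smooth varieties $Y$ and $W$. Let $f:Y\to W$ be an equivariant fiber space, and let $\alpha:W\to B$ be a $G$-invariant, generically finite morphism to an abelian variety. Assume that $\omega_Y^m$ has a nonzero invariant section $s$, where $m\ge2$. Let $D$ be an invariant divisor on $W$ such that $(m-1)K_W-D$ is big. Then
$$H^0\big(Y,\omega_Y^m(-f^*D)\otimes Q\big)^G\ne0\qquad\text{for every }Q\in\hB.$$
\end{lemm}

\begin{proof}
Put $\phi=\alpha\circ f$ and $c=(m-1)/m$. If $H$ is a small ample $\QQ$-divisor on $B$, then $(m-1)K_W-D=cM+\alpha^*H$ with $M$ big. Thus
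$$(m-1)K_Y-f^*D\equiv c\,(mK_{Y/W}+f^*M)+\phi^*H.$$
Take $r$ sufficiently divisible and let $\mathfrak a$ be the base ideal of $|r(mK_{Y/W}+f^*M)|$. By Theorem \ref{vie}, it contains $\mathfrak b^r$ over a dense open set $U\subset W$. The form $s$ is a section of $\mathfrak b\cdot\omega_Y^m$, so these ideals are nonzero. Set
$$\cF=\phi_*\big(\omega_Y^m(-f^*D)\otimes\cJ(\mathfrak a^{c/r})\big).$$
This sheaf is $IT_0$ by Theorem \ref{kol}a).

The classes of $K_Y$, $K_W$, $D$ and $\alpha^*H$ are invariant, so $G$ preserves the linear series, the ideal $\mathfrak a$, and its multiplier ideal. Hence $G$ acts $\cO_B$-linearly on $\cF$, and the direct summand $\cF^G$ is also $IT_0$. It therefore suffices to show that $\cF^G\ne0$.

Since $\alpha$ is generically finite, we may shrink $U$ so that it avoids $D$ and is the preimage of an open set $U_0\subset B$. Over $U$ we have
$$\cJ(\mathfrak a^{c/r})\supset\cJ(\mathfrak b^c)\supset\mathfrak b.$$
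So $s$ is a nonzero section of $\cF^G$ on $U_0$.
\end{proof}

\section{Why is the Albanese map surjective?}\label{s3}

Nothing in this section is needed for Theorem B. We follow the outline of \cite[Theorem 2.8]{J}. The first step below rests on a computation of Hacon \cite{H}, and the second is a case of \cite[Proposition 2.12]{HP}.

\begin{theo}
If $a_X$ is not surjective and $P_m(X)>0$, where $m\ge2$, then $P_m(X)\ge2m-1$.
\end{theo}

\begin{proof}
By Ueno's theorem (see \cite[\S3]{Mo}), $\Alb(X)$ has a quotient $B$ in which the image of $X$ has dimension $d>0$, and a desingularization of this image has generically finite canonical map. After modifying $X$, take a smooth model
$$\phi:X\xrightarrow{f}W\xrightarrow{\alpha}B$$
of the Stein factorization. Then $W$ is of general type and $\dim|K_W|\ge d$.

If $d=1$, the nonzero vector bundle $f_*\omega^m_{X/W}$ has nonnegative degree by Theorem \ref{vie}. Riemann--Roch gives $P_m(X)\ge(2m-1)(g(W)-1)$, as required.

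If $d\ge2$, adding canonical divisors gives $P_{m-1}(W)\ge(m-1)d+1\ge2m-1$. We prove in two steps that $P_m(X)\ge P_{m-1}(W)$.

\smallskip\emph{Step 1: $|mK_X-(m-1)f^*K_W+Q|\ne\emptyset$ for some $Q\in\hB$.}
Let $\cG=\phi_*\cO_X(mK_X-(m-1)f^*K_W)$, and suppose that $V_0(\cG)=\emptyset$. By base change, the Fourier--Mukai transform of $\cG$ is then represented by a bounded complex $E^\bullet$ of vector bundles in degrees $\ge1$. For a sufficiently ample line bundle $L$ on $\hB$, each $E^j\otimes L^{-1}$ has cohomology only in degree $\dim B$. By the projection formula,
$$H^0\big(B,\cG\otimes\widehat{L^{-1}}\big)=\mathbb H^{\dim B}(\hB,E^\bullet\otimes L^{-1})=0,$$
where the vector bundle $\widehat{L^{-1}}$ is the transform of $L^{-1}$. There is an isogeny $\lambda:\hB\to B$ for which $\lambda_*L$ is a sum of copies of this bundle \cite[Proposition 3.11]{Mu}. Hence $H^0(\lambda^*\cG\otimes L)=0$. This contradicts Lemma \ref{key}, applied with $G$ trivial to a component $Y\to W'$ of the base change of $f$ by $\lambda$, and with $(m-1)K_{W'}-D$ the pullback of $L$.

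\smallskip\emph{Step 2: $P_m(X)\ge h^0(\omega_X^m\otimes Q)$ for this $Q$.}
Since $K_W$ is big, Theorem \ref{vie} gives $K_X\equiv N+\phi^*H$ for $\QQ$-divisors $N$ effective and $H$ ample. Let $\Gamma\in|mK_X+Q|$ be general, and put
$$\Delta=\tfrac{m-1-\varepsilon}{m}\,\Gamma+\varepsilon N,\qquad\text{so that}\qquad(m-1)K_X\equiv\Delta+\varepsilon\phi^*H.$$
For small rational $\varepsilon>0$, the ideal $\cJ(\Delta)$ contains $\cJ(\frac{m-1}m\Gamma)$, hence the base ideal of $|mK_X+Q|$. The sheaf $\cF=\phi_*(\omega_X^m\otimes\cJ(\Delta))$ is $IT_0$, so
$$P_m(X)\ge h^0(\cF)=h^0(\cF\otimes Q)=h^0(\omega_X^m\otimes Q).$$
By Step 1, the last number is at least $P_{m-1}(W)$.
\end{proof}

\section{Why is the Albanese map a fiber space?}\label{s4}

Write $A=\Alb(X)$, $a=a_X$ and $q=\dim A$. The statements to be proved are birationally invariant. We may therefore assume that $a$ factors as
$$X\xrightarrow{g}Z\xrightarrow{b}A,$$
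with $Z$ smooth, $g$ a fiber space and $b$ generically finite. Put $\Sigma=V_0(b_*\omega_Z)$. By Theorem \ref{kol}b), $H^i(A,b_*\omega_Z\otimes P)=H^i(Z,\omega_Z\otimes P)$ for $P\in\hA$. Since $b^*$ is injective on $\hA$, Serre duality gives
\begin{equation}\label{top}
h^q(A,b_*\omega_Z\otimes P)=\begin{cases}1&\text{if $b$ is surjective and $P$ is trivial,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Both parts of Theorem B use the next lemma, whose proof goes back to \cite{EL}.

\begin{lemm}\label{comp}
If $a$ is not a fiber space, then $\Sigma$ has a component $P+\hB$, where $P$ is torsion and $\hB\subset\hA$ is a nonzero abelian subvariety. Let $k$ be its codimension and $h:Z\to B$ the induced morphism. Then $\dim Z-\dim h(Z)=k$ and
$$V_0\big(R^kh_*(\omega_Z\otimes P)\big)=\hB.$$
\end{lemm}

\begin{proof}
Suppose that $\Sigma$ is finite. By Theorem \ref{gv} it is nonempty and lies in $V_q(b_*\omega_Z)$, so $b$ is surjective. The trace gives a splitting $b_*\omega_Z=\omega_A\oplus\cF$, and $V_q(\cF)=\emptyset$ by (\ref{top}). The finite set $V_0(\cF)$ lies in $V_q(\cF)$, so $\cF=0$. Then $b$ is birational and $a$ is a fiber space, contrary to the hypothesis.

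So $\Sigma$ has a component of positive dimension. By Theorem \ref{gv} it has the stated form, and $H^k(Z,\omega_Z\otimes P\otimes Q)\ne0$ for all $Q\in\hB$. For general $Q$ this group equals $H^0(B,R^kh_*(\omega_Z\otimes P)\otimes Q)$, by Theorem \ref{gv}a) and the Leray spectral sequence. This proves the last assertion. In particular $\dim Z-\dim h(Z)\ge k$, by Theorem \ref{kol}b). The opposite inequality holds because $b$ is generically finite.
\end{proof}

\begin{theo}\label{two}
If $P_1(X)=P_2(X)=1$, then $a$ is a fiber space.
\end{theo}

\begin{proof}
The set $\Sigma_X=V_0(a_*\omega_X)$ contains $0$, and $\Sigma_X\cap(-\Sigma_X)$ is finite by Lemma \ref{add}. By Theorem \ref{gv}c) and b), the point $0$ is isolated in $\Sigma_X$ and $H^q(A,a_*\omega_X)\ne0$. Hence $a$ is surjective, and Serre duality gives a nonzero map $a_*\omega_X\to\omega_A$.

Let $n=\dim X$. By Theorem \ref{kol}b) and Grothendieck duality, this map is induced by a class
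$$v\in\Hom(Ra_*\omega_X,\omega_A)=H^{n-q}(X,\cO_X).$$
On a general fiber $F$ of $a$, it sends $\theta\in H^0(F,\omega_F)$ to $\int_F\theta\wedge v$, so $v|_F\ne0$. The conjugate of $v$ is thus a holomorphic $(n-q)$-form whose restriction to $F$ is nonzero. The wedge product with this form is an injection $g^*\omega_Z\to\omega_X$. Therefore $\Sigma\subset\Sigma_X$, and $\Sigma\cap(-\Sigma)$ is finite.

Suppose that $a$ is not a fiber space, and take $P$, $B$, $k$, $h$ from Lemma \ref{comp}. The sheaf $R^kh_*(\omega_Z\otimes P)$ is nonzero and torsion-free. By Serre duality on the fibers, $P$ is trivial on a component of the general fiber of $h$. So is $P^{-1}$, whence $\cF=R^kh_*(\omega_Z\otimes P^{-1})\neq0$. Let $S$ be a component of $V_0(\cF)$, of codimension $j$ in $\hB$. By Theorems \ref{kol}b) and \ref{gv},
$$S-P\subset V_{j+k}(b_*\omega_Z)\subset\Sigma,\qquad\text{while}\qquad P-S\subset P+\hB\subset\Sigma.$$
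Hence $S$ is a point and $j+k=q$. Now (\ref{top}) gives $S=\{P\}$, so $P\in\hB$. Thus $\hB\subset\Sigma\cap(-\Sigma)$, a contradiction.
\end{proof}

We come to the bound $m-2$.

\begin{theo}\label{main}
If $a$ is not a fiber space and $P_m(X)>0$, where $m\ge2$, then $P_m(X)\ge m-1$.
\end{theo}

\begin{proof}
Take $P$, $B$, $k$, $h$ from Lemma \ref{comp}. Let $Z'\to Z$ be the connected cyclic \'etale cover defined by $P$, with group $G$, and put $Y=X\times_ZZ'$. The group $G$ acts on the Stein factorization of $Z'\to B$. After equivariant resolution we obtain smooth $G$-varieties and morphisms
$$Y\longrightarrow Z'\longrightarrow W\xrightarrow{\ \alpha\ }B.$$
The first two arrows are equivariant fiber spaces, and we call their composite $f$. The morphism $\alpha$ is invariant and generically finite. The action on $Y$ is still free, and we replace $X$ by its smooth birational model $Y/G$.

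By Theorem \ref{kol}c) applied to $Z'$, the sheaf $R^kh_*(\omega_Z\otimes P)$ is a direct summand of $\alpha_*\omega_W$. Hence
\begin{equation}\label{all}
V_0(\alpha_*\omega_W)=\hB.
\end{equation}
It follows that $W$ is of general type. Indeed, let $F$ be a very general fiber of its Iitaka fibration. For each torsion $Q\in\hB$ there is a divisor $D_Q\in|K_F+Q|$. Since $\kappa(F)=0$, a multiple of $D_Q$ equals the same multiple of $D_0$, so $Q|_F$ is trivial. Torsion points are dense, so $\hB\to\Pic^0(F)$ is zero. Thus $\alpha$ contracts $F$, and $F$ is a point.

Since $\hB$ is irreducible, (\ref{all}) also holds for one of the eigensheaves of $G$ in $\alpha_*\omega_W$. So there are nonzero sections $\sigma_Q\in H^0(W,\omega_W\otimes Q)$, for $Q\in\hB$, on all of which $G$ acts by the same character. The divisor $D$ of $\sigma_0$ is an invariant canonical divisor, and $f^*D$ is the pullback of a divisor $E$ on $X$. The quotient $\sigma_Q/\sigma_0$ is an invariant section of $\cO_W(D)\otimes Q$. Its pullback to $Y$ descends to $X$, so
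$$|E+Q|\ne\emptyset\qquad\text{for all }Q\in\hB.$$
On the other hand, $(m-1)K_W-(m-2)D\sim K_W$ is big, and $\omega_Y^m$ has a nonzero invariant section because $P_m(X)>0$. Lemma \ref{key}, applied to $(m-2)D$, gives
$$|mK_X-(m-2)E+Q|\ne\emptyset\qquad\text{for all }Q\in\hB.$$
Apply Lemma \ref{add} to $mK_X-(m-2)E$ and $m-2$ copies of $E$, with $T$ the set of tuples in $\hB^{m-1}$ with sum zero. We obtain
$$P_m(X)\ge(m-2)\dim B+1\ge m-1.\qedhere$$
\end{proof}

Theorems \ref{two} and \ref{main} together prove Theorem B.

\begin{rema}
The bound of Theorem \ref{main} is attained for every $m\ge2$. Let $C$ be a curve of genus $2$ with an involution whose quotient is elliptic. The invariant part of $H^0(C,\omega_C^m)$ has dimension $2\lfloor m/2\rfloor$, out of $2m-1$. Let $C_1$ be an elliptic curve, and let $F\subset\mathbb P^{2m-1}$ be the Fermat hypersurface of degree $2m$. Let a generator $\zeta$ of $\mu_{2m}$ act on $C$ by the involution, on $C_1$ by a translation of order $2m$, and on $F$ by multiplying one coordinate by $\zeta$.

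The surface $S=(C\times C_1)/\mu_{2m}$ has $q=2$, $\kappa=1$ and a finite Albanese map, which is therefore not a fiber space. For odd $m$ we have $P_m(S)=m-1$. For even $m$, take $X=(C\times C_1\times F)/\mu_{2m}$. Its Albanese map is the composite of $X\to S$ and $a_S$. Since $\zeta$ acts by $-1$ on the line $H^0(F,\omega_F^m)$, we get $P_m(X)=m-1$. The case $m=2$ shows that the hypothesis on $P_1$ cannot be dropped from Theorem \ref{two}.
\end{rema}

\end{document}
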